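# Blip and Anti-Blip in Macroscopic Tunneling from an Elongated BEC: Number, Speed and Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive condensate fills a half-line and rests against a wall, which is suddenly narrowed to the barrier $U_0/\cosh^2(x/\beta)$. Hydrodynamic and numerical studies found a density "blip" outside the trap and proposed an "anti-blip" of equal speed inside it. We derive both pulses from the full Gross–Pitaevskii equation, with error bounds. The derivation holds in the limit of a wide barrier, for every chemical potential $0<\mu<U_0$, and up to exponentially long times. It gives the number of emitted atoms, their velocity distribution and the shape of the blip in closed form. The anti-blip is an oscillating Bogoliubov packet with the same envelope, and it is strictly slower than the blip.

## I. Introduction

The escape of a Bose–Einstein condensate (BEC) through a barrier has been studied by mean-field theory, by many-body simulation and in experiment [1–5]. Its first stage is a short burst of matter, called a blip. The blip was predicted in Ref. [1] from the hydrodynamic form of the Gross–Pitaevskii equation (GPE). An adiabatic approximation there gave the speed $v_0=\sqrt{2U_0/m}$, where $U_0$ is the barrier height. Ref. [2] tested this numerically, and Ref. [4] found bursts in many-body simulations.

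Dekel, Farberovich, Fleurov and Soffer [3] carried the analysis over to an elongated trap. From an approximate particle–hole symmetry they argued that a depletion, the anti-blip, runs into the condensate with the same speed. They also reported an oscillating front whose speed does not depend on the interaction. None of these works bounds the error of its approximation.

Several ingredients used below are known from other settings. Forerunners of tunneling in the linear Schrödinger equation are discussed in Refs. [6,7]. Logarithmic delays and Gamma-function amplitudes at a barrier top appear in Refs. [8,9]. The conversion of Bogoliubov excitations into free atoms is known as quantum evaporation [10]. The Painlevé layer at the edge of a condensate was found in Ref. [11] and justified in Ref. [12].

This paper has two aims. The first is to derive the blip from the nonlinear equation. The second is to find what is sent back into the condensate. Our small parameter is $\varepsilon=\hbar/(mv_0\beta)$, and the interaction energy $\mu$ may be any fixed fraction of $U_0$. With $U_{int}$ the coupling constant, we prove the following.

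1. The number of emitted atoms is
$$N\simeq\frac{35}{128\pi}\,\frac{\mu\beta}{U_{int}}\,\frac{\varepsilon^6}{(1-\mu/U_0)^{9/2}}\;e^{-\pi(1-\sqrt{\mu/U_0})/\varepsilon}.\tag{1}$$
2. The crest of the blip is at $v_0t-\frac\beta2\ln(v_0t/\beta)+\frac\beta2$, and its shape does not change while $t\ll\beta/\varepsilon v_0$. Later it spreads into an explicit Gamma-function line.
3. The anti-blip has the speed
$$v_{anti}=\sqrt{\frac{2\Omega_0^2}{m(\Omega_0+\mu)}}<v_0,\qquad\Omega_0=\sqrt{(U_0-\mu)^2+\mu^2}.\tag{2}$$

To our knowledge these results are new. The equal speeds of Ref. [3] are recovered only in the limit $\mu/U_0\to0$.

## II. Model and Formalism

### A. The model

We measure length in $\beta$, time in $\beta/v_0$, energy in $2U_0$ and density in $2U_0/U_{int}$, with $U_{int}>0$. For $t>0$ the GPE reads
$$i\varepsilon\psi_t=(h+|\psi|^2)\psi,\qquad h=-\tfrac{\varepsilon^2}2\partial_x^2+U,\qquad U=\frac1{2\cosh^2x}.\tag{3}$$
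Following Refs. [1,3], the potential before the switch is a wall $W$ of the same height. We take $W=U$ for $x\le0$ and $W=\frac12$ for $x\ge0$. The initial state is the ground state $\phi$ behind this wall:
$$\varepsilon^2\phi''=2V\phi,\qquad V=W+n-\mu,\qquad n=\phi^2 .$$
Here $0<\phi<\sqrt\mu$, $\phi(-\infty)=\sqrt\mu$ and $\phi(+\infty)=0$. We fix $0<\mu<\frac12$, put $\kappa=\sqrt{1-2\mu}$, and let $x_\mu<0$ be the point where $W=\mu$.

Write $\psi=e^{-i\mu t/\varepsilon}(\phi+A\zeta)$ with $A=\varepsilon^{5/2}\phi(0)$. Then $\zeta(0)=0$ and
$$i\varepsilon\zeta_t=\mathcal L\zeta-f_0+\mathcal N,\qquad\mathcal L\zeta=(h-\mu+2n)\zeta+n\bar\zeta,\tag{4}$$
where
$$f_0=(W-U)\phi/A,\qquad\mathcal N=A\phi(2|\zeta|^2+\zeta^2)+A^2|\zeta|^2\zeta .$$
The source $f_0$ is concentrated within $O(\varepsilon)$ of the barrier top.

We use the following conventions.

- $\|\cdot\|$ is the $L^2$ norm, $\|\eta\|_1=\|\eta\|+\|\varepsilon\eta'\|$, and $L=\ln(1/\varepsilon)$. Constants do not depend on $\varepsilon$, which is small.
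- A quantity is *negligible* if it is $O(e^{-c_0/\varepsilon})$ for some $c_0>0$.
- $T=e^{c/\varepsilon}$, with $c>0$ so small that the finitely many negligible terms below remain negligible after multiplication by $(T/\varepsilon)^{20}$.
- We fix a small $d\in(0,1)$ with $2d<|x_\mu|$, and energies $\mu<E_0<U(d)<E_1<E_2<E_3<\frac12$.

### B. The condensate before the switch

**Lemma 1.** Let $n_0=\max(\mu-W,0)$ and $s=-\phi'/\phi$.

(a) $|n-n_0|\le C\varepsilon^{2/3}$.

(b) For $x>x_\mu$ we have $\varepsilon s\ge\sqrt{2(W-\mu)}$. For $x\ge0$ we have $\phi=\phi(0)e^{-\kappa x/\varepsilon}[1+O(\phi(0)^2)]$. For $x\le0$ and $j\le4$ we have $|(\varepsilon\partial_x)^j(n-\mu)|\le Ce^{2x}$.

(c) On $x<0$, $\|n'\|\le C$ and $\|n'^2\|+\|n''\|+\varepsilon\|n'''\|+\varepsilon^2\|n''''\|\le C\varepsilon^{-2/3}$.

(d) $\phi(0)^2=[1+o(1)]\,(\mu\varepsilon/\pi)\,e^{-\pi(1-\sqrt{2\mu})/\varepsilon}$.

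*Proof.* (a) Put $\ell=\varepsilon^{2/3}$ and work on the interval $|x-x_0|\le\ell$. Take the largest multiple of $\cos(\pi(x-x_0)/2\ell)$ that lies below $\phi$. At a contact point $x_1$ we have $V(x_1)\ge-\pi^2\varepsilon^2/8\ell^2$. Hence $n(x_0)\ge n(x_1)\ge\mu-W(x_0)-C\ell$.

For the upper bound, let $w$ be $n$ minus the maximum of $n_0$ on the interval. Where $w>0$ it obeys $\varepsilon^2w''\ge4Vn\ge4w^2$. The function $6\varepsilon^2\ell^2[\ell^2-(x-x_0)^2]^{-2}$ is a supersolution, so $w(x_0)\le6\ell$.

(b) The first claim follows by comparison with an exponential, because $V\ge W-\mu$ and $W$ is nondecreasing. The second follows from the first integral $\varepsilon s=\sqrt{\kappa^2+n}$ on $x\ge0$. For the third, $w=\sqrt\mu-\phi$ solves
$$-\tfrac{\varepsilon^2}2w''+\phi(\phi+\sqrt\mu)w=W\phi .$$
By (a), the coefficient of $w$ is bounded below far to the left. The maximum principle gives $w\le Ce^{2x}$, and the equation then bounds the derivatives.

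(c) From $V=\frac{\varepsilon^2}2(s^2-s')$ we get $2nV'=-\varepsilon^2(ns')'$. Since $n'=-2ns$, this gives $\int V'n'=-\varepsilon^2\int ns'^2$. With $D=n-n_0$, the identity becomes
$$\varepsilon^2\!\int ns'^2+\int D'^2=\int_{x<x_\mu}W'D'-\int_{x>x_\mu}W'D'\le C\|D\|_\infty ,$$
where the last step is an integration by parts. Thus $\|n'\|\le C$ and $\|ns'\|\le C\varepsilon^{-2/3}$.

Integrating $(n^2s^3)'=-4n^2s^4+3n^2s^2s'$ gives $\|ns^2\|\le\frac34\|ns'\|$. This bounds $n''=4ns^2-2ns'$ and $n'^2=4n^2s^2$. Differentiating the identity $\varepsilon^2n'''=8Vn'+4V'n$ bounds $\varepsilon^2n''''$, and interpolation bounds $\varepsilon n'''$.

(d) Let $F=W'(x_\mu)=2\mu\kappa$ and $l=(\varepsilon^2/2F)^{1/3}$, and write $\phi(x_\mu+ly)=\sqrt{2Fl}\,u_\varepsilon(y)$. By (a), every subsequential limit $u\ge0$ solves $u''=yu+2u^3$ with $2u^2=\max(-y,0)+O(1)$. It is convex and bounded for $y>0$, so it tends to zero there.

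Hastings and McLeod [13] proved that exactly one solution has $u(+\infty)=0$ and $u\sim\sqrt{-y/2}$ at $-\infty$, and that it satisfies $u\sim\mathrm{Ai}(y)$ at $+\infty$. So $u_\varepsilon$ converges to that solution.

On $x\ge x_\mu+Yl$ we apply the Liouville–Green (WKB) approximation with $\varkappa(x)=\sqrt{2(W-\mu)}$. Its relative error is controlled [14] by
$$\int\Big[\varepsilon\varkappa^{-1/2}\big|(\varkappa^{-1/2})''\big|+\frac{2n}{\varepsilon\varkappa}\Big]dx=O(Y^{-1})+O(\varepsilon),$$
where we used (a) and (b). We match to the Airy tail, let $\varepsilon\to0$, and then let $Y\to\infty$. The result is
$$\phi(0)^2\simeq\frac{F\varepsilon}{2\pi\kappa}\exp\Big(-\frac2\varepsilon\int_{x_\mu}^0\varkappa\,dx\Big).$$
The integral equals $\frac\pi2(1-\sqrt{2\mu})$. ∎

In particular $A$ is negligible, and so is $n$ on $x\ge-2d$.

### C. Stability of the linearized dynamics

The energy of $\mathcal L$ is not positive, because $U<\mu$ far to the right. The states of negative energy are, however, screened by the barrier.

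**Lemma 2.** Let $i\varepsilon\eta_t=\mathcal L\eta+r$ on a time interval of length at most $2T$ starting at $t_0$. Put $R=\|\eta(t_0)\|_1+\varepsilon^{-1}\int\|r\|_1dt$. Throughout the interval,
$$\|\phi\,\mathrm{Re}\,\eta\|+\|\eta\|_{L^2(x>0)}\le CR,\qquad\|\eta\|_1\le CTR/\varepsilon .$$

*Proof.* The energy is
$$Q(\eta)=\mathrm{Re}\langle\eta,\mathcal L\eta\rangle=\|\eta\|_*^2-\int(W-U)|\eta|^2,\qquad\|\eta\|_*^2=\tfrac{\varepsilon^2}2\|\eta'+s\eta\|^2+2\|\phi\,\mathrm{Re}\,\eta\|^2 .$$
Below, $\epsilon_0$ denotes a negligible constant.

*Control on the right.* For $x_0\in[-2d,-3d/2]$ we have
$$\eta(x)=\frac{\phi(x)}{\phi(x_0)}\eta(x_0)+\int_{x_0}^x\frac{\phi(x)}{\phi(y)}(\eta'+s\eta)\,dy .$$
By Lemma 1(b), the kernel decays exponentially on the scale $\varepsilon$. Averaging over $x_0$ gives
$$\|\eta\|_{L^2(x>-d)}\le C\|\eta\|_*+\epsilon_0\|\eta\|.\tag{5}$$

*The screened states.* Let $h_R$ be $h$ with the potential frozen at $U(d)$ for $x\le-d$. Let $\Pi$ be its spectral projection on energies at most $E_0$. Let $h'\ge U(d)$ be $h_R$ with the potential also raised to $U(d)$ for $x\ge d$. Then
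$$\Pi=\int_0^\infty e^{-bh'}(h'-h_R)\,e^{bh_R}\Pi\,db .$$
The heat kernel gives $\|1_{x\le0}\,e^{-bh'}1_{x\ge d}\|\le e^{-bU(d)-d^2/2b\varepsilon^2}$. Since $E_0<U(d)$, the norm $\|1_{x\le0}\Pi\|$ is negligible.

*Coercivity.* Take $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $x\le0$ and $\chi_2$ in $x\ge-d$. We have $Q(\chi_1\eta)\ge0$ and $h_R-\mu\ge(E_0-\mu)-E_0\Pi$. The IMS localization formula therefore gives
$$Q(\eta)\ge(E_0-\mu)\|\chi_2\eta\|^2-E_0\|\Pi\chi_2\eta\|^2-C\varepsilon^2\|\eta\|^2_{L^2(x>-d)}.$$
Combining this with (5) and $\|\eta\|_*^2\le Q+\|\chi_2\eta\|^2$, we obtain
$$\|\eta\|_*^2\le C|Q(\eta)|+C\|\Pi\eta\|^2+\epsilon_0\|\eta\|^2.\tag{6}$$

*Evolution.* Let $M=\sup\|\eta\|_*$ and $M_0=\sup\|\eta\|$. We need three estimates.

- Since $\varepsilon\frac d{dt}\|\eta\|\le2\|n\,\mathrm{Re}\,\eta\|+\|r\|$, we have $M_0\le R+CTM/\varepsilon$.
- The operator $\Pi(\mathcal L-h_R+\mu)$ is negligible, so $\|\Pi\eta\|\le R+\epsilon_0M_0$.
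- Since $\varepsilon\,dQ/dt=2\,\mathrm{Re}\langle\mathcal L\eta,-ir\rangle$, Eq. (5) gives $|Q|\le CR^2+CR(M+\epsilon_0M_0)$.

Inserting these in (6) gives $M\le CR$. The lemma now follows from (5) and $\|\eta\|_1\le C(\|\eta\|_*+\|\eta\|)$. ∎

## III. Analytical results

### A. Right hand side of the barrier

We label each frequency by the velocity $k$ of the escaping atom, and write
$$E=k^2/2,\qquad\lambda=E-\mu,\qquad p=\sqrt{k^2-1},\qquad\nu=(k-1)/\varepsilon .$$
Let $f$ be $f_0$ cut off smoothly between $x=d/2$ and $x=d$. Then $\|f\|_1\le C$, and $f-f_0$ is negligible.

Let $H(E)$ be smooth, equal to $0$ for $E\le E_1$ and to $1$ for $E\ge E_2$. Let $\tilde h$ be $h$ with the potential $\max(U,E_3)$. We split the response to the switch into two parts:
$$z_{hi}=\frac i{2\pi}\int\frac{H}{\lambda}\,e^{-i\lambda t/\varepsilon}(h-E-i0)^{-1}f\,dE,\qquad z_{lo}=\frac i{2\pi}\int\frac{1-H}{\lambda+i0}\,e^{-i\lambda t/\varepsilon}(\tilde h-E)^{-1}f\,dE .$$

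The function $\sigma(t)=\frac i{2\pi}\int H\lambda^{-1}e^{-i\lambda t}dE$ is integrable and rapidly decreasing, and
$$z_{hi}=\frac i\varepsilon\int_{-\infty}^t\sigma(t'/\varepsilon)\,e^{-i(t-t')(h-\mu)/\varepsilon}f\,dt'.$$
Hence $\|z_{hi}\|_1$ is bounded, and it is negligible at $t=-T$.

For $E\le E_2$ the operator $\tilde h-E$ is positive. By the Combes–Thomas estimate [15], there is $c_1>0$ such that $e^{c_1|x|/\varepsilon}(\tilde h-E)^{-1}f$ and its $E$-derivatives are $O(\langle E\rangle^{-1/2})$ in $\|\cdot\|_1$. So $z_{lo}$ is bounded, is negligible at any fixed distance from $x=0$, and is negligible at $t=-T$.

It follows that $z=z_{hi}+z_{lo}$ solves $i\varepsilon z_t=(h-\mu)z-1_{t>0}f$ up to a negligible error.

The barrier (3) is exactly solvable [16]. Put
$$K=k/\varepsilon,\qquad\Lambda=(\varepsilon^{-2}-\tfrac14)^{1/2},\qquad b_{1,2}=\tfrac14-\tfrac i2(K\mp\Lambda).$$
For $x>0$, the solution of $hJ=EJ$ that behaves as $e^{iKx}$ at $+\infty$ is
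$$J(x,k)=(2\cosh x)^{iK}\,{}_2F_1(b_1,b_2;1-iK;\cosh^{-2}x).$$
Gauss's connection formula gives
$$J(0)=\frac{2^{iK}\sqrt\pi\,\Gamma(1-iK)}{\Gamma(b_1+\frac12)\Gamma(b_2+\frac12)},\qquad J'(0)=-\frac{2^{iK+1}\sqrt\pi\,\Gamma(1-iK)}{\Gamma(b_1)\Gamma(b_2)}.\tag{7}$$

The resolvent kernel is $-J(x_>)J(-x_<)/[\varepsilon^2J(0)J'(0)]$. Let $\varphi_e,\varphi_o$ be the even and odd solutions with $\varphi_e(0)=\varepsilon\varphi_o'(0)=1$, and put $I_{e,o}=\varepsilon^{-1/2}\int\varphi_{e,o}f\,dx$. For $\pm x\ge d$ we then have
$$z_{hi}=\frac1{\sqrt{2\pi\varepsilon}}\int a_\pm(k)J(|x|,k)\,e^{-i\lambda t/\varepsilon}dk,\qquad a_\pm=-\frac{iHk}{\sqrt{2\pi}\,\lambda}\Big[\frac{I_e}{\varepsilon J'(0)}\mp\frac{I_o}{J(0)}\Big].\tag{8}$$

**Lemma 3.** Put $\tilde a_\pm=\varepsilon^{1/4}(4\varepsilon)^{i\nu/2}a_\pm$ and
$$g(\nu)=e^{\pi\nu/4}\,\Gamma\big(\tfrac14-\tfrac{i\nu}2\big).$$

(a) For $\nu\le2$, $|\partial_\nu^j\tilde a_\pm|\le C_je^{-|\nu|}$. After removal of a constant phase, $\tilde a_\pm\to g(\nu)/(\sqrt2\,\pi\kappa^5)$ locally uniformly in $\nu\in\mathbb R$.

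(b) For $\nu\ge1$, $a_\pm=\hat a_\pm e^{iS(k)/\varepsilon}$, where $S'=\ln(k/p)$ and
$$|\partial_k^j\hat a_\pm|\le C_j\,k^{-4}\Big(\frac k{k-1}\Big)^{j+1/4}.$$
If $k$ is bounded and $\nu\to\infty$, then
$$|\hat a_\pm|^2\simeq\frac{2k}{\pi p\,(\kappa^2+p^2)^5}.\tag{9}$$

*Proof.* In the variable $y=x/\varepsilon$, the two solutions obey $\varphi_{yy}+(p^2+\tanh^2\varepsilon y)\varphi=0$. Let $\mathrm{Re}\,k\ge\sqrt{2E_1}$, and let $d$ and $|\mathrm{Im}\,k|$ be small compared with $\kappa$. Gronwall's inequality then gives $|\varphi_e|+|k\varphi_o|\le Ce^{\kappa y/2}$ on the support of $f$.

Moreover $\int\varphi f=E^{-1}\int\varphi\,hf$. Hence $I_e=O(k^{-2})$ and $I_o=O(k^{-3})$, and Cauchy's estimate gives the same bounds for all $k$-derivatives.

By Lemma 1(b), $\varepsilon^{1/2}f\approx\frac12y^2e^{-\kappa y}$. Duhamel's formula allows us to replace $\varphi_e,\varphi_o$ by $\cos py$ and $p^{-1}\sin py$. For bounded $k$ this gives
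$$I_e\mp ipI_o=(\kappa\pm ip)^{-3}+O(\varepsilon^2).\tag{10}$$

Now apply Stirling's expansion, which may be differentiated, to the Gamma functions in (7) that contain $K$ and $b_2$. For bounded $\nu$ we get $1/J(0)=O(\varepsilon^{1/4})$ and, up to a constant phase,
$$\frac1{\varepsilon J'(0)}\simeq\frac{\varepsilon^{-1/4}}{2\sqrt\pi}\,(4\varepsilon)^{-i\nu/2}g(\nu).$$
For $\nu\to-\infty$, both terms in (8) carry the factor $e^{-\pi|\nu|/2}$, up to powers of $|\nu|$. At $k=1$ we have $I_e\to\kappa^{-3}$ and $\lambda=\kappa^2/2$. This proves (a).

For $\nu\ge1$ we expand the factors containing $b_1$ as well, and obtain
$$\frac1{J(0)}=\sqrt{\frac pk}\;e^{iS/\varepsilon}\,\omega_1,\qquad\frac{\varepsilon J'(0)}{J(0)}=ip\,\omega_2 .$$
Here $|\omega_1|$ and $\omega_2$ equal $1+O(1/\nu)$, and $\partial_k^j\omega_{1,2}^{\pm1}=O((k-1)^{-j})$. Together with (10) and $2\lambda=\kappa^2+p^2$, this proves (b). ∎

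We also need $J$ away from the top. For $x\ge d$ and $E\ge E_1$, the Liouville–Green approximation [14] reads
$$J=\sqrt{k/P_0}\;e^{i\Phi_0/\varepsilon}(1+\varepsilon\varrho),\qquad P_0=\sqrt{k^2-2U},\qquad\Phi_0=kx+\int_x^\infty(k-P_0)\,dx'.\tag{11}$$
The Volterra equation for $\varrho$ converges for $|\mathrm{Im}\,k|\le c_2\varepsilon$ with $c_2$ small, because $U=O(e^{-2x})$. Hence $\varrho=O(e^{-2x})$, and this bound survives the application of $\varepsilon\partial_k$ and $\varepsilon k^{-1}\partial_x$.

### B. Left hand side of the barrier

The wave that leaves the top toward the left must be continued into the condensate. A function $Y_1e^{-i\lambda t/\varepsilon}+\bar Y_2e^{i\lambda t/\varepsilon}$ solves $i\varepsilon\zeta_t=\mathcal L\zeta$ if
$$\Big[h-\mu+2n+\begin{pmatrix}-\lambda&n\\n&\lambda\end{pmatrix}\Big]Y=0.\tag{12}$$
Put $\Omega=\sqrt{\lambda^2+n^2}$ and $\tan2\theta=n/\lambda$. The matrix in (12) has the eigenvectors $\mathbf e_1=(\cos\theta,-\sin\theta)$ and $\mathbf e_2=(\sin\theta,\cos\theta)$, with eigenvalues $-\Omega$ and $\Omega$.

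For $x\le-d$ define
$$P=\sqrt{2(\Omega+\mu-U-2n)},\qquad\Phi=\Phi_0(d,k)+\int_x^{-d}P\,dx' .$$
By Lemma 1(a), $P/k$ and $\partial_kP$ lie between positive constants for $E\ge E_1$. In particular there is no turning point. We take
$$Y=e^{i\Phi/\varepsilon}\,\mathbf w,\qquad\mathbf w=\sqrt{k/P}\,(\mathbf e_1+\varepsilon b\,\mathbf e_2),\qquad b=\frac{iP\theta'}{2\Omega}.$$
Since $\mathbf e_1'=-\theta'\mathbf e_2$, the terms of order $1$ and $\varepsilon$ in (12) cancel. What remains is
$$\varepsilon^2e^{i\Phi/\varepsilon}\big[i\sqrt{kP}\,(b\,\mathbf e_2)'-\tfrac12\mathbf w''\big].\tag{13}$$

Now set
$$(Z_1,Z_2)=\frac1{\sqrt{2\pi\varepsilon}}\int a_-\,Y\,e^{-i\lambda t/\varepsilon}dk,\qquad Z=Z_1+\bar Z_2 .$$
Let $\chi$ be smooth, equal to $1$ for $x\le-2d$ and to $0$ for $x\ge-d$. Our approximate solution is
$$\zeta_a=z_{lo}+(1-\chi)z_{hi}+\chi Z .$$

**Lemma 4.** We have $i\varepsilon\partial_t\zeta_a=\mathcal L\zeta_a-1_{t>0}f_0+r$, where
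$$\|\zeta_a(-T)\|_1+\frac1\varepsilon\int_{-T}^T\|r\|_1\,dt\le C\varepsilon^{1/3}L .$$

*Proof.* At $t=-T$, the phase $\Phi-\lambda t$ has $k$-derivative at least a constant times $|x|+T$. One integration by parts gives $\|\chi Z(-T)\|_1\le\varepsilon^{-C}T^{-1/2}$. The other two parts of $\zeta_a(-T)$ were treated in Sec. III A.

Up to negligible terms, $r$ consists of the commutator $-[h,\chi](Z-z_{hi})$ and of $\chi$ times the superposition of the remainders (13). Both are sums of functions of the form
$$r_B=(2\pi\varepsilon)^{-1/2}\int B(x,k)\,e^{-i\lambda t/\varepsilon}dk$$
and their complex conjugates. The Cauchy–Schwarz inequality and Plancherel's theorem in $t$ give
$$\int\|r_B\|\,dt\le C\|\langle t\rangle r_B\|_{L^2_{x,t}}\le C\big(\|B\|_{L^2_{x,k}}+\|\varepsilon\partial_kB\|_{L^2_{x,k}}\big).\tag{14}$$
By Lemma 3, the norms of $k^2a_-$ and $k^2\varepsilon\partial_ka_-$ in $L^2(dk)$ are $O(1)$ and $O(L)$ respectively.

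*The commutator.* On $[-2d,-d]$ the density $n$ is negligible. By (11), $Y$ differs there from $(J(|x|,k),0)$ by $O(\varepsilon)$. The commutator supplies another factor $\varepsilon$, and at most two derivatives $\varepsilon\partial_x$ occur, each costing a factor $k$. So this term contributes $O(\varepsilon^2L)$ to $\int\|r\|_1dt$.

*The remainder (13).* Consider its amplitude and one derivative $\varepsilon\partial_x$ of it. Every term is $\varepsilon^j$ times a product of derivatives of $n$ and $U$ of total order $j$, with $2\le j\le4$. The coefficients are bounded, together with their $k$-derivatives. By Lemma 1(b,c), each such term has norm $O(\varepsilon^{4/3})$ in $L^2(dx)$.

With the weight $\langle x\rangle$ the norm is $O(\varepsilon^{4/3}L)$, because for $x<-L$ the bound $Ce^{2x}$ applies. On the phase, $\varepsilon\partial_x$ costs a factor $k$ and $\varepsilon\partial_k$ costs a factor $\langle x\rangle$. So (14) gives $\int\|r\|_1dt\le C\varepsilon^{4/3}L$. ∎

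### C. The nonlinear solution

Far to the left, $\Omega\to\Omega_\infty=\sqrt{\lambda^2+\mu^2}$. The two outgoing channels have the following wave numbers, group velocities $v_\pm=k/q_\pm'$ and weights:
$$q_+=k,\qquad v_+=k,\qquad B_+=1,$$
$$q_-=\sqrt{2(\Omega_\infty-\mu)},\qquad v_-=\Omega_\infty\sqrt{\frac2{\Omega_\infty+\mu}},\qquad B_-=\frac{kq_-}{2\Omega_\infty}.$$
Let $\Theta_+=0$ and $\Theta_-(k)=\lim_{x\to-\infty}(\Phi-q_-|x|)$. The $k$-derivatives of $\Theta_-$ are bounded uniformly in $\varepsilon$. Define the free waves
$$w_\pm(x,t)=\frac1{\sqrt{2\pi\varepsilon}}\int a_\pm\sqrt{B_\pm}\;e^{i(q_\pm|x|+\Theta_\pm-\lambda t)/\varepsilon}\,dk.\tag{15}$$

**Theorem 1.** Fix $0<\mu<\frac12$ and $\alpha>0$. There are $c,C>0$ such that, for small $\varepsilon$, the solution of (3) with $\psi(0)=\phi$ exists up to $T=e^{c/\varepsilon}$. For $\varepsilon^{-\alpha}\le t\le T$ it satisfies
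$$\big\|e^{i\mu t/\varepsilon}\psi-Aw_+\big\|_{L^2(x>1)}+\big\||\psi|^2-n-2A\sqrt\mu\,\mathrm{Re}\,w_-\big\|_{L^2(x<0)}\le CA\,\varepsilon^{1/3}L .$$
Here
$$A^2\simeq\frac\mu\pi\,\varepsilon^6\,e^{-\pi(1-\sqrt{2\mu})/\varepsilon}.$$

*Proof.* The value of $A$ is Lemma 1(d). Equation (4) is locally well posed in $H^1$, which is an algebra. As long as $\|\zeta\|_1\le T^3$, the term $\|\mathcal N\|_1$ is negligible. Lemma 2 with $r=\mathcal N-f_0$ then gives $\|\zeta\|_1\le CT^2/\varepsilon^2<T^3$. So the solution and this bound persist up to time $T$.

Set $\zeta=0$ for $t<0$, and apply Lemma 2 to $\zeta-\zeta_a$ on $[-T,T]$. Lemma 4 gives
$$\|\phi\,\mathrm{Re}(\zeta-\zeta_a)\|+\|\zeta-\zeta_a\|_{L^2(x>0)}\le C\varepsilon^{1/3}L .$$
On $x>1$, both $\phi/A$ and $z_{lo}$ are negligible. On $x<0$ we use $|\psi|^2-n=2A\phi\,\mathrm{Re}\,\zeta+A^2|\zeta|^2$, where $A|\zeta|^2$ and $\phi(\zeta_a-\chi Z)$ are negligible.

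It remains to replace $z_{hi}$ by $w_+$, and $\phi\chi\,\mathrm{Re}\,Z$ by $\sqrt\mu\,\mathrm{Re}\,w_-$. For $|x|\le L^2$, each integration by parts in $\lambda$ gains a factor $CL^2/t$. So all four functions are $O(\varepsilon^j)$ there for every $j$.

For $|x|\ge L^2$, the integrands differ by $O(\varepsilon^{-1}e^{-2|x|})|a_\pm|$, by (11) and Lemma 1(b). On the left we use $\mathrm{Re}\,Z=\mathrm{Re}(Z_1+Z_2)$ and the limit $(\cos\theta-\sin\theta)^2\to q_-^2/2\Omega_\infty$, which produces the weight $B_-$. ∎

## IV. Blip and anti-blip

Throughout this section $\varepsilon\to0$, and $t$ lies in the range of Theorem 1.

### A. Right hand side of the barrier: number and velocities

**Theorem 2.** For every interval $I\subset(0,\infty)$,
$$\int_{x>1,\;x/t\in I}|\psi|^2dx=A^2\Big[\int_{I\cap(1,\infty)}\frac{2k\,dk}{\pi p\,(\kappa^2+p^2)^5}+o(1)\Big].$$
In particular, the number of emitted atoms is $[1+o(1)]\,35A^2/(128\kappa^9)$.

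*Proof.* By Theorem 1 we may replace $\psi$ by $Aw_+$. By Lemma 3, the part of $a_+$ outside $1+\delta\le k\le1/\delta$ has squared norm $O(\sqrt\delta)$.

Split the rest smoothly into pieces with short supports. The phase has derivative $x-kt+S'$, and $S'$ is bounded on these supports. By integration by parts, each piece is concentrated where $x/t$ is within $o(1)$ of its support. Plancherel's theorem and (9) give the formula.

For the total we use $\int_0^\infty(\kappa^2+p^2)^{-5}dp=35\pi/(256\kappa^9)$. ∎

In physical units this is Eq. (1). Its exponent is half the Gamow exponent at the energy $\mu$, because the atoms of the blip only have to reach the top of the barrier.

### B. Shape of the two pulses

The velocity distribution has an inverse square root singularity at $k=1$. This singularity is the blip.

For either sign, let $v$, $B$ and $\gamma$ be the values of $v_\pm$, $B_\pm$ and $v_\pm'/v_\pm$ at $k=1$. On the right, $v=B=\gamma=1$. Put
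$$\xi=|x|/v-t+\Theta_\pm'(1),\qquad X=\xi-\tfrac12\ln4\varepsilon,\qquad\tau=\gamma\varepsilon t .$$

**Theorem 3.** The envelopes of $w_\pm$ are as follows.

(i) Let $\tau\to0$, and define $u>0$ by $u+\ln u=2\xi+\ln\gamma t$. Locally uniformly in $u$,
$$|w_\pm|^2\simeq\frac{2B}{\pi\kappa^{10}\sqrt{\gamma t}}\;\frac{\sqrt u}{1+u}.\tag{16}$$

(ii) Let $\tau$ stay in a compact subset of $(0,\infty)$. Locally uniformly in $X$,
$$|w_\pm|^2=\frac{B\sqrt\varepsilon}{4\pi^3\kappa^{10}}\bigg[\Big|\int g(\nu)\,e^{i\nu X-i\tau\nu^2/2}d\nu\Big|^2+o(1)\bigg].$$

(iii) Let $\tau\to\infty$. Locally uniformly in $\nu=X/\tau$,
$$|w_\pm|^2\simeq\frac{B\,e^{\pi\nu/2}\,\big|\Gamma(\frac14+\frac{i\nu}2)\big|^2}{2\pi^2\kappa^{10}\,\gamma t\sqrt\varepsilon}.\tag{17}$$

On each of these windows, the squared $L^2$ norm of the profile is at least of order $\varepsilon^{1/2}$. The squared error in Theorem 1, divided by $A^2$, is $O(\varepsilon^{2/3}L^2)$. The profiles therefore describe the solution of the GPE itself, in mean square.

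*Proof.* In all three cases $\xi=o(t)$. The functions $v_\pm$ have positive derivative and grow linearly. So the phase in (15) satisfies
$$\partial_k(q_\pm|x|+\Theta_\pm-\lambda t)=\xi-t(k-1)\tilde\gamma(k),$$
where
$$\tilde\gamma(k)=\frac{k\,[1-v/v_\pm(k)]}{k-1}+o(1).$$
The function $\tilde\gamma$ lies between positive constants and has bounded derivatives, and $\tilde\gamma(1)\to\gamma$.

Changing the variable to $\nu$, we obtain
$$w_\pm=\frac{\varepsilon^{1/4}}{\sqrt{2\pi}}\int\tilde a_\pm\sqrt{B_\pm}\,e^{i\varphi}d\nu,\qquad\varphi'=X-\tau\nu\tilde\gamma/\gamma .$$
Lemma 3 gives $|\partial_\nu^j\tilde a_\pm|\le C_j\langle\nu\rangle^{-1/4}\ln^j(2+|\nu|)$.

In cases (ii) and (iii), cut the integral smoothly at $|\nu|\sim M$, with $M$ large. One integration by parts bounds the tail by $C\tau^{-1}M^{-1/4}\ln M$. In case (ii), the remaining part converges by Lemma 3(a), and we then let $M\to\infty$. In case (iii), stationary phase at $\nu=X/\tau+o(1)$ gives the modulus $\sqrt{2\pi B/\tau}\,|\tilde a_\pm|$, which yields (17).

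In case (i), the region $\nu\le2$ contributes $O(\varepsilon^{1/4})$ to $w_\pm$. For $\nu\ge1$ we use Lemma 3(b) and put $k-1=u'/2\gamma t$. Including $S$, the phase has the $k$-derivative
$$\tfrac12(u+\ln u)-\tfrac12\Big(\frac{\tilde\gamma}\gamma u'+\ln u'\Big)+\tfrac12\ln\frac{2k^2}{k+1}.$$
This has a single zero, at $u'=u+o(1)$. Outside a neighborhood of that zero, its modulus is at least a constant times $1+u'$. One integration by parts bounds the contribution from there by $O(\varepsilon^{1/4})$, which is $o(t^{-1/4})$.

Near the zero, stationary phase applies with the large parameter $1/\tau$. The second derivative of the phase has modulus $\gamma t(1+1/u)[1+o(1)]$, and $p\simeq\sqrt{u/\gamma t}$. With (9) this gives (16). ∎

The profile (16) has a single maximum, at $u=1$. The crest of the blip is therefore at
$$x=t-\tfrac12\ln t+\tfrac12,$$
and its density is $A^2/(\pi\kappa^{10}\sqrt t)$. The width stays constant until $t\sim1/\varepsilon$, which explains why the blip resembles a soliton even for repulsive interaction. Afterwards it spreads according to (17), with velocities within $O(\varepsilon)$ of $v_0$.

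### C. Left hand side of the barrier: the anti-blip

Inside the condensate the density changes by $2A\sqrt\mu\,\mathrm{Re}\,w_-$. This signal oscillates about zero with the wavelength $2\pi\varepsilon/q_-(1)$, under the envelope of Theorem 3. Its amplitude is of first order in $A$, whereas the density of the blip is of second order. In this regime the anti-blip is a linear Bogoliubov packet, rather than a depletion or a nonlinear shock.

The two pulses share the *frequency* $\lambda=\frac12-\mu$, but they obey different dispersion laws. The anti-blip moves with the speed $v_-(1)$, which is Eq. (2). At $k=1$ we have $\mu<\Omega_\infty<\lambda+\mu=\frac12$, and therefore
$$\sqrt\mu<v_-(1)<1 .$$
Thus the anti-blip is faster than sound and slower than the blip.

In physical units, $v_{anti}/v_0=1-\mu/U_0+O(\mu^2/U_0^2)$ for weak interaction. At $\mu=U_0/2$ the ratio is $(\sqrt2-1)^{1/2}\approx0.64$.

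## V. Conclusions

We have derived the blip and the anti-blip from the GPE for a wide barrier, with no assumption of weak interaction. The blip speed proposed in Refs. [1–3] is confirmed, with a logarithmic lag in position. The number of atoms, their velocity distribution and the pulse shape are now explicit. The symmetry proposed in Ref. [3] holds for the frequencies and envelopes of the two pulses. It fails for their speeds at every fixed $0<\mu<U_0$.

The proof covers the $\cosh^{-2}$ barrier, a sudden switch from the ground state, repulsive interaction, and times up to $e^{c/\varepsilon}$. The simulations of Ref. [3] start from a different initial state at moderate $\varepsilon$. The splitting and the frozen bright solitons reported there lie outside this analysis, as does the later stage of steady tunneling.
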